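# Optimal wavenumber-explicit analytic regularity of the heterogeneous Maxwell equations without coercivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the time-harmonic Maxwell equations at wavenumber $k\in\mathbb C\setminus\{0\}$, with piecewise analytic complex tensor coefficients and an impedance condition on an analytic boundary. For coercive coefficients, Melenk and Wörgötter showed that the derivatives of order $\ell$ of a solution grow at most like $L^\ell(|k|+\ell)^\ell$. We replace coercivity by explicit algebraic conditions, which are necessary and sufficient for such a bound to hold on all length scales. We also sharpen the bound to $(\kappa|k|+L\ell)^\ell$, for any $\kappa$ above an explicit threshold determined by bulk, surface and evanescent waves. The threshold is optimal for isotropic media. It is optimal for all media if the data may oscillate as fast as the bulk and surface waves. The boundary data enter with an exponentially small weight.

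## 1 Introduction

Let $\Omega\subset\mathbb R^3$ be a bounded domain with analytic boundary $\Gamma$ and outer unit normal $\mathbf n$, and let $k\in\mathbb C\setminus\{0\}$. This paper concerns the solutions of
$$
\operatorname{curl}\mu^{-1}\operatorname{curl}u-k^2\varepsilon u=f\quad\text{in }\Omega,\qquad
(\mu^{-1}\operatorname{curl}u)\times\mathbf n-ik\zeta u_T=g\quad\text{on }\Gamma. \tag{1.1}
$$
Here $u_T$ is the tangential component of $u$ and the impedance $\zeta$ is analytic. The tensors $\varepsilon,\mu$ are analytic apart from jumps across disjoint closed analytic interfaces.

Bounds for high derivatives of $u$ that are explicit in $k$ underlie the analysis of $hp$-finite element methods. For $\varepsilon=\mu=\zeta=1$ they were proved in [8, 13]. Melenk and Wörgötter treated heterogeneous media in [9] and applied the result in [10]. They assume that the coefficients are coercive, that $\Omega$, $\Gamma$ and the interfaces are simply connected, and that $f\in H(\operatorname{div})$. Their main theorem bounds the piecewise $H^\ell$-norm of $u$ by
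$$
C\big(\|u\|+|k|^{-1}\|\operatorname{curl}u\|+|k|^{-2}\omega_f+|k|^{-3}\omega_{\operatorname{div}f}+|k|^{-3/2}\omega_g\big)L^\ell(|k|+\ell)^\ell, \tag{1.2}
$$
where the $\omega$'s are analytic norms of the data and $L$ is not specified.

Our aim is to decide a) for which coefficients such an estimate holds on all scales, b) how small the constant multiplying $|k|$ can be, and c) which weights the data need at high frequency. The answer to a) includes sign-changing media and perfect electromagnetic conductors [6]. The answer to b) is in general larger than the refractive index. As for c), the weight $|k|^{-2}$ is optimal, the term with $\operatorname{div}f$ can be dropped, and $|k|^{-3/2}$ can be replaced by $e^{-\sigma|k|}$.

Our conditions on the coefficients are complementing conditions in the sense of [1]. For interfaces between real media of opposite sign, Nguyen and Sil [12] used them to prove a limiting absorption principle and discussed their optimality. We need no topological assumptions; their inessential nature is also pointed out in [10]. For question b), the closest results we know concern problems without boundary, such as the growth of complexified eigenfunctions [15] and semiclassical Cauchy estimates [5].

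We first run the nested ball argument of [2, 9, 11] for a first-order system. That argument loses a constant factor with each derivative. To remove the loss, we localize with Gaussians and apply high powers of a tangential differential operator, in the spirit of exponentially weighted microlocal estimates [7, 14]. This confines the tangential frequencies to a compact set, up to an exponentially small error. A spectral radius argument then controls the normal derivatives.

The paper is organized as follows. Section 2 states the results and Section 3 derives a model problem on a half-ball. Sections 4 and 5 contain the rough and the sharp estimate for this problem. Sections 6–8 prove the three theorems, and Appendix A contains two postponed proofs.

## 2 General notation and main results

The product $v\cdot w=\sum_j v_jw_j$ is bilinear, $|v|$ is the Hermitian length, and $\|\cdot\|_A$ is the norm of $L^2(A)$. We set
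$$
|\nabla^\ell v|^2=\sum_{|\alpha|=\ell}\frac{\ell!}{\alpha!}|\partial^\alpha v|^2 .
$$
Then $|\nabla^\ell(vw)|\le\sum_j\binom\ell j|\nabla^jv||\nabla^{\ell-j}w|$. Positive constants $C,c$ may change from line to line.

### 2.1 Geometry, solutions and data

Let $\mathcal I\subset\Omega$ be a compact analytic surface without boundary, possibly empty or disconnected, and put $S=\Gamma\cup\mathcal I$. The *subdomains* are the components of $\Omega\setminus\mathcal I$. Derivatives inside norms are taken in each subdomain separately. A point of $S$ has one or two *sides*, and $\nu$ denotes the unit normal pointing into the side considered.

Throughout, $\varepsilon$ and $\mu$ are invertible complex matrices, analytic on the closure of each subdomain. The impedance $\zeta$ is an analytic field of linear maps of the complexified tangent planes of $\Gamma$.

For $x\in\overline\Omega$ and $0<r\le r_0:=4\operatorname{diam}\Omega$, put $\Omega_r=\Omega\cap B_r(x)$. The choice $r=r_0$ gives $\Omega_{r/2}=\Omega_r=\Omega$. Write $E=u$ and $H=(ik\mu)^{-1}\operatorname{curl}u$. We call $U=(E,H)\in L^2(\Omega_r)$ a *weak solution in $\Omega_r$* if
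$$
\operatorname{curl}E=ik\mu H,\qquad \operatorname{curl}H=-ik\varepsilon E+\frac f{ik},\qquad H\times\mathbf n-\zeta E_T=\frac g{ik}. \tag{2.1}
$$
The first two equations hold in distributions on $\Omega_r$. The last holds on $\Gamma\cap B_r(x)$ in the sense of $H(\operatorname{curl})$-traces. This includes all variational solutions of (1.1).

Given $m,M>0$, we measure the data by
$$
\omega_v=\sup_{\ell\ge0}\,(m|k|+M\ell/r)^{-\ell}\|\nabla^\ell v\|_{\Omega_r}.
$$
For data on $S$ we fix disjoint neighbourhoods of the components of $S$. We use the same expression on their intersection with $\Omega_r$ and take the infimum over all extensions.

### 2.2 Admissible coefficients and wave vectors

The first condition is ellipticity.

**(A1)** On the closure of every subdomain, $\xi\cdot\varepsilon\xi\ne0$ and $\xi\cdot\mu\xi\ne0$ for all $\xi\in\mathbb R^3\setminus\{0\}$.

Assume (A1), and fix a side of a point of $S$ and a real tangent vector $\eta\ne0$. Exactly one vector $\xi_\varepsilon=\eta+\tau\nu$ with $\operatorname{Im}\tau>0$ satisfies $\xi_\varepsilon\cdot\varepsilon\xi_\varepsilon=0$. Indeed, the two roots $\tau$ are never real, and rotating $\eta$ into $-\eta$ changes their signs. Put $d_\varepsilon=\nu\cdot\varepsilon\xi_\varepsilon$, and define $\xi_\mu,d_\mu$ likewise.

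**Definition 2.1.** The coefficients are *admissible* if (A1) holds and the following hold at all points and for all real tangent vectors $\eta\ne0$.

**(A2)** On $\mathcal I$, with $\pm$ marking the two sides, $d_\varepsilon^++d_\varepsilon^-\ne0$ and $d_\mu^++d_\mu^-\ne0$.

**(A3)** On each component of $\Gamma$, either

- (a) $\eta\cdot\zeta\eta\ne0$ throughout, or
- (b) $\zeta w=a\,\mathbf n\times w$ with a constant $a\in\mathbb C$, and $d_\varepsilon+a^2d_\mu\ne0$ throughout.

**Remark 2.2.** The coercive coefficients of [9] are admissible. Conditions (A1) and (A3a) are immediate. If $d^+_\varepsilon+d^-_\varepsilon=0$, let $\phi=e^{i\xi_\varepsilon^\pm\cdot x}$ on the two sides. Integration by parts shows that $\varepsilon\nabla\phi\cdot\overline{\nabla\phi}$ has integral zero along the normal line, contradicting coercivity. The same applies to $\mu$. For scalar coefficients, (A2) only requires $\varepsilon^++\varepsilon^-\ne0$ and $\mu^++\mu^-\neq0$.

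Let $q$ be the jump of the normal component of $f$ on $\mathcal I$. Let $q=f\cdot\mathbf n-\operatorname{div}_\Gamma g$ on components of type (b), and $q=0$ on components of type (a).

Now freeze the coefficients at a point in the closure of a subdomain, and let $|z|=1$. A vector $\xi\in\mathbb C^3$ is a *wave vector* if
$$
\xi\times E_0=z\mu H_0,\qquad \xi\times H_0=-z\varepsilon E_0
$$
has a nonzero solution. At a point of $S$, a wave vector of either side *lies over* the real tangent vector $\eta$ if $\xi=\eta+\tau\nu$ with $\operatorname{Im}\tau\ge0$.

The *frozen problem* at $x\in S$ is (2.1) with $k=z$, zero data, the coefficients at $x$, and $S$ replaced by its tangent plane. Let $\Sigma(x,z)$ be the set of real tangent vectors $\eta$ for which one of the following holds:

- a real wave vector lies over $\eta$;
- the frozen problem has a *surface wave*, that is, a nonzero solution with tangential dependence $e^{i\eta\cdot x}$ that decays away from the plane.

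**Definition 2.3.** Fix a nonempty closed subset $Z$ of the unit circle. With suprema over all points and all $z\in Z$, and $\sup\emptyset=0$, set
$$
\begin{aligned}
m_*&=\sup\{|\xi|:\ \xi\text{ is a real wave vector, or }\xi\in\Sigma\},\\
\kappa_0&=\sup\{|\xi|:\ \xi\text{ is a wave vector that is real or lies over some }\eta\in\Sigma\},\\
\kappa_1(m)&=\sup\big(\{m\}\cup\{|\xi|:\ \xi\text{ is a nonreal wave vector over some }\eta,\ |\eta|\le m\}\big),\\
\kappa_*(m)&=\max\{\kappa_0,\kappa_1(m)\}.
\end{aligned}
$$

For admissible coefficients these numbers are finite (Lemma 3.3). Clearly $\kappa_*(m)=\kappa_1(m)$ if $m\ge m_*$.

For example, let $\varepsilon,\mu,\zeta$ be positive scalars and $Z=\{1\}$. There are no surface waves. Put $N=\sqrt{\varepsilon\mu}$, and let $N_>$, $N_<$ be its larger and smaller trace on $\mathcal I$. Then
$$
\kappa_*(m)^2=\max\Big\{\sup_\Omega N^2,\ \max_{\mathcal I}(2N_>^2-N_<^2),\ m^2,\ 2m^2-\min_SN^2\Big\}.
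$$

### 2.3 Main results

**Theorem 2.4.** *Let the coefficients be admissible, let $m,M>0$ and let $\kappa>\kappa_*(m)$. There are $C,L,\sigma>0$ with the following property. For all $k\neq0$ with $k/|k|\in Z$, all $x\in\overline\Omega$ and all $0<r\le r_0$, every weak solution in $\Omega_r$ satisfies*
$$
\forall\ell\in\mathbb N_0:\qquad\|\nabla^\ell U\|_{\Omega_{r/2}}\le C\big(\|U\|_{\Omega_r}+\mathcal D\big)\big(\kappa|k|+L\ell/r\big)^\ell, \tag{2.2}
$$
*provided the following quantity is finite:*
$$
\mathcal D=\begin{cases}|k|^{-2}\omega_f+|k|^{-1}e^{-\sigma|k|r}\omega_g,&|k|r\ge1,\\[2pt]
|k|^{-1}(r\omega_f+\omega_g)+|k|^{-2}(r\omega_{\operatorname{div}f}+\omega_q),&|k|r<1.\end{cases}
$$

Under the hypotheses of [9] we have $q=0$. Taking $r=r_0$ and the full circle for $Z$ therefore gives (1.2). For $r=r_0$ and $|k|r_0\ge1$, one may replace $\|U\|_\Omega$ on the right by $\|u\|_\Omega$. This follows from the case $\ell=2$ and the inequality $\|H\|\le\theta|k|^{-2}\|\nabla^2u\|+C_\theta\|u\|$ with small $\theta$.

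The second result shows that even the case $\ell=1$ of (2.2) forces admissibility.

**Theorem 2.5.** *The coefficients are admissible if and only if there is $C$ such that*
$$
\|\nabla U\|_{\Omega_{r/2}}\le C(|k|+1/r)\|U\|_{\Omega_r} \tag{2.3}
$$
*for all $k\in\mathbb C\setminus\{0\}$, all $x\in\overline\Omega$, $0<r\le r_0$, and all weak solutions in $\Omega_r$ with $f=0$, $g=0$.*

The third result concerns the constants.

**Theorem 2.6.** *Let the coefficients be admissible and let $m,\kappa>0$.*

1. *If $\kappa<\kappa_1(m)$ and $M$ is large, then (2.2) fails for all $C,L$, even for $r=r_0$ and $g=0$.*
2. *If $\varepsilon,\mu$ are scalar and $\kappa<\kappa_0$, then (2.2) fails for all $C,L$, even for $f=0$, $g=0$.*
3. *If $M$ is large, the weight $|k|^{-2}$ of $\omega_f$ cannot be replaced by $o(|k|^{-2})$ as $|k|\to\infty$, for any $C,L,\kappa$, even for $r=r_0$.*

*Thus $\kappa_*(m)$ is optimal for all admissible media if $m\ge m_*$, and for isotropic admissible media for every $m>0$.*

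**Remark 2.7.** For $m<m_*$ we do not determine the best constant in anisotropic media, nor the best constant at the single scale $r=r_0$. Theorem 2.5 does need all scales: Section 8.3 gives an inadmissible medium for which the high-frequency estimate holds at $r=r_0$.

## 3 Local flattenings and the model problem

### 3.1 Auxiliary estimates

The next two lemmas are proved in Appendix A. The second is a weak form of Gorny's inequality [3].

**Lemma 3.1.** *(a) Suppose $\big\|\sup_{w\in\mathbb C^3,|w|\le s}|v(\cdot+w)|\big\|_A\le\omega e^{\Lambda s}$ for $0<s\le s_0$. Then*
$$\|\nabla^nv\|_A\le C(n+1)^2\omega(\Lambda+n/s_0)^n .$$
*The same holds with evaluation at a point in place of $\|\cdot\|_A$.*

*(b) Let $\psi$ be an analytic diffeomorphism and $b$ an analytic matrix near a fixed compact set containing $A$, on which $\psi'$ has operator norm less than $K$. Suppose $\|\nabla^nv\|_{\psi(A)}\le\omega(\Lambda+Mn)^n$ for all $n$. Then $\tilde v=b\,(v\circ\psi)$ satisfies*
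$$
\|\nabla^n\tilde v\|_A+(\Lambda+M')^{-1}\|\nabla^{n+1}\tilde v\|_A\le C\omega(K\Lambda+M'n)^n,\qquad M'=C(1+M),
$$
*with $C$ independent of $A,\Lambda,M,n$.*

**Lemma 3.2.** *On $\mathbb R^3_+=\{x_3>0\}$, every $v\in H^{2n}$ satisfies $\|\nabla^nv\|^2\le C^n\|v\|\,\|\nabla^{2n}v\|$.*

### 3.2 A first-order system

Let $x_0\in S$. After a rigid motion, $x_0=0$ and $e_3$ is the normal pointing into a side. Choose analytic normal coordinates $\Upsilon$ that map $\{x_3=0\}$ into $S$, with $\Upsilon(0)=0$ and $\Upsilon'(0)=I$. Put $\Phi=\Upsilon'$. After composition with $\Upsilon$, transform

- the fields by $E\mapsto\Phi^TE$ and $H\mapsto\Phi^TH$,
- the data by $f\mapsto(\det\Phi)\Phi^{-1}f$, and likewise $g$,
- the coefficients by $\varepsilon\mapsto(\det\Phi)\Phi^{-1}\varepsilon\Phi^{-T}$, and likewise $\mu,\zeta$.

This standard transformation preserves (2.1) and the values of the coefficients at $0$; see [9, Section 5]. It also preserves a relation $\zeta w=a\,\mathbf n\times w$. We keep the same letters for the transformed quantities and write $x=(x',x_3)$.

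Until the end of Section 6 the coefficients are admissible. We add to (2.1) its consequences
$$
\operatorname{div}\varepsilon E=-k^{-2}\operatorname{div}f,\qquad\operatorname{div}\mu H=0 .
$$
On $\mathcal I$, the fields $E_T,H_T$ and the normal component of $\mu H$ are continuous, while that of $\varepsilon E$ jumps by $-k^{-2}q$. On a boundary component of type (b) we have $(H+aE)\times\mathbf n=g/(ik)$. Taking the surface divergence gives the additional condition
$$
(\varepsilon E-a\mu H)\cdot\mathbf n=-k^{-2}q .
$$

Put $W=U$ near $\Gamma$, and $W(x)=(U(x',x_3),U(x',-x_3))$ near $\mathcal I$. Together, the equations read
$$
\mathcal LW:=\sum_{j=1}^3A_j\partial_jW+(kA_0+A_4)W=F\quad(x_3>0),\qquad \mathcal BW=G\quad(x_3=0). \tag{3.1}
$$
The matrices are analytic and independent of $k$, and $A_4$ collects the derivatives of $\varepsilon,\mu$. The field $F$ is linear in $k^{-1}f$ and $k^{-2}\operatorname{div}f$, and $G$ is linear in $k^{-1}g$ and $k^{-2}q$. We regard $G$ as extended to $x_3>0$, and $\mathcal B$ as independent of $x_3$.

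Since $\varepsilon_{33}\mu_{33}\neq0$, the divergence equations and the tangential components of the curl equations can be solved for $\partial_3W$. The other equations do not contain $\partial_3$. We may therefore assume $A_3=\binom I0$.

Let a superscript $0$ denote the value at the origin, and put
$$\mathcal L_z=\sum_{j=1}^3A_j^0\partial_j+zA_0^0 .$$
On functions $e^{i\eta\cdot x'}v(x_3)$, the first block of $\mathcal L_z$ acts as $\partial_3-iT(\eta,z)$ for a square matrix $T$.

For $z\ne0$, *the nonzero eigenvalues of $T$ are the numbers $\tau\neq0$ for which $\xi=\eta+\tau\nu$ is a wave vector on one of the sides.* Wave vectors clearly give eigenvalues. Conversely, for an eigenvector, $\xi\times E_0-z\mu H_0$ has no tangential component and its product with $\xi$ is zero. It therefore vanishes if $\tau\ne0$. The same applies to $\xi\times H_0+z\varepsilon E_0$.

We also use an *interior model* at each point $x_0$ in the closure of a subdomain, for balls contained in that subdomain. It has no boundary condition and all three directions count as tangential. Thus $\eta\in\mathbb R^3$, and $\Sigma$ is the set of real wave vectors. All statements in Sections 3–5 hold for this model with balls in place of half-balls. The steps concerning the normal direction are simply omitted.

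### 3.3 A priori estimates

**Lemma 3.3.** *The sets $\Sigma(x_0,z)$, $|z|=1$, are compact and uniformly bounded. Let $V,G\in H^1(\mathbb R^3_+)$ satisfy $\mathcal B^0V=G$ on $x_3=0$. Then*
$$
\|\nabla V\|\le C(\|\mathcal L_0V\|+\|\nabla G\|). \tag{3.2}
$$
*If $O\supset\Sigma(x_0,z)$ is bounded and open, then*
$$
\|V\|_{H^1}\le C\big(\|\mathcal L_zV\|+\|G\|_{H^1}+\|1_O(-i\nabla')V\|\big), \tag{3.3}
$$
*where the last operator is a tangential Fourier multiplier.*

*Proof.* For fixed $(\eta,z)$ consider the estimate
$$
\|v\|_{H^1(0,\infty)}\le C\big(\|\mathcal L_z(\eta)v\|+|\mathcal B^0v(0)|\big). \tag{3.4}
$$
It holds if the symbol of $\mathcal L_z$ is injective at $(\eta,\tau)$ for all real $\tau$ and the homogeneous problem has no nonzero decaying solution. Indeed, Plancherel's theorem, a cutoff and $A_3=\binom I0$ give (3.4) with an extra term $\|v\|_{(0,1)}$, which compactness removes.

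Conversely, (3.4) fails if there is a decaying solution. It also fails if the symbol is not injective at some real $\tau$, as long wave packets show. Thus, for $|z|=1$, (3.4) fails exactly on $\Sigma$. The estimate is stable under small changes of $\eta$, $z$ and the coefficients, so $\Sigma$ is closed.

Let $z=0$ and $|\eta|=1$. The symbol is injective by (A1). Decaying solutions are gradients, so on each side they have the form
$$
E=\alpha\xi_\varepsilon e^{i\xi_\varepsilon\cdot x},\qquad H=\beta\xi_\mu e^{i\xi_\mu\cdot x}. \tag{3.5}
$$
The boundary and transmission conditions become:

- on $\mathcal I$: $\alpha^+=\alpha^-$ and $\alpha^+(d_\varepsilon^++d_\varepsilon^-)=0$, and the same for $\beta$ and $\mu$;
- in case (a): $\beta\,\eta\times\mathbf n=\alpha\zeta\eta$;
- in case (b): $\beta=-a\alpha$ and $\alpha(d_\varepsilon+a^2d_\mu)=0$.

Admissibility gives $\alpha=\beta=0$, so (3.4) holds. By stability, compactness and scaling, there is $K$, independent of $x_0$, such that
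$$
\|v'\|+|\eta|\|v\|\le C\big(\|\mathcal L_z(\eta)v\|+|\eta|^{1/2}|\mathcal B^0v(0)|\big)\qquad\text{for }|\eta|>K|z|.
$$
This bounds $\Sigma$. Integration in $\eta$ and the trace inequality give (3.2). For (3.3), use in addition (3.4) on the compact set $\{|\eta|\le K\}\setminus O$, and $\|v'\|\le C(\|\mathcal L_z(\eta)v\|+\|v\|)$ on $O$. ∎

We now consider (3.1) on the unit half-ball $B_1^+$ under the following hypothesis.

**(H$_\delta$)** The matrices $A_0,\dots,A_3,A_4,\mathcal B$ are holomorphic for $\max_j|x_j|<2$. There they differ by at most $\delta$ from $A_0^0,\dots,A_3^0,0,\mathcal B^0$, respectively.

The derivatives $\partial^\alpha$ of these differences are then at most $\delta\,\alpha!$ on $B_1^+$. For any $\delta>0$, the hypothesis holds after a half-ball with centre near $0$ and small radius $s$ is rescaled to unit size. The rescaling replaces $k,A_4,F$ by $sk,sA_4,sF$.

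From now on $\delta$ is so small that the perturbation can be absorbed in (3.2). Hence, if $V\in H^1(B_1^+)$ vanishes near the unit sphere and $\mathcal BV=G'$ on $x_3=0$ with $G'\in H^1(\mathbb R^3_+)$, then
$$
\|\nabla V\|\le C\big(\|\mathcal LV\|+(1+|k|)\|V\|+\|\nabla G'\|\big). \tag{3.6}
$$

**Lemma 3.4.** *If $F,G$ are smooth, every $L^2$-solution of (3.1) is smooth up to the flat boundary.*

*Proof.* Let $V=\chi W$ with a cutoff $\chi$. The equation gives $\partial_3V\in L^2(0,\infty;H^{-1}(\mathbb R^2))$. So $V$ has a trace in $H^{-1/2}$, consistent with the $H(\operatorname{curl})$- and $H(\operatorname{div})$-traces. Moreover, $\mathcal LV\in L^2$ and $\mathcal BV|_{x_3=0}\in H^{1/2}$.

The tangential mollifications $J_\theta V$ lie in $H^1$. By Friedrichs' lemma, commutators of $J_\theta$ with smooth coefficients are bounded from $H^{s-1}(\mathbb R^2)$ to $H^s(\mathbb R^2)$, uniformly in $\theta$. Thus (3.6) bounds $J_\theta V$ in $H^1$, and $V\in H^1$. Repeat the argument for successive tangential derivatives of $W$. The equation then yields the normal derivatives. ∎

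## 4 A rough analytic estimate

**Lemma 4.1.** *Assume (H$_\delta$). Let $\ell\ge1$ and $\Lambda\ge|k|+\ell$. Let $W$ be a smooth solution of (3.1) such that, on $B_1^+$,*
$$
\|W\|\le\omega,\qquad\|\partial^\alpha F\|\le\omega\Lambda^{|\alpha|+1},\qquad\|\partial^\alpha G\|\le\omega\Lambda^{|\alpha|}\qquad(|\alpha|\le\ell).
$$
*Then $\|\nabla^nW\|_{B^+_{1/2}}\le\omega(C\Lambda)^n$ for $n\le\ell$, with $C$ independent of $k,\ell,\Lambda$.*

*Proof.* Normalize $\omega=1$. We use $\binom\beta\gamma\gamma!\le\Lambda^{|\gamma|}$ for $|\beta|\le\ell$, and that there are at most $3^i$ multiindices of length $i$.

**Step 1: tangential derivatives.** Put $s_j=1-j/(2\ell)$ and
$$
t_j=\Lambda^{-j}\max\{\|\partial^\alpha W\|_{B^+_{s_j}}:\ |\alpha|=j,\ \alpha_3\le1\}.
$$
Let $\beta$ be tangential with $|\beta|=j<\ell$. Choose $\chi\in C_c^\infty(B_{s_j})$ equal to one on $B_{s_{j+1}}$, with $|\nabla\chi|\le C\ell$. Apply (3.6) to $V=\chi\partial^\beta W$, for which
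$$
\mathcal LV=\chi\partial^\beta F+[\mathcal L,\chi]\partial^\beta W-\chi[\partial^\beta,\mathcal L]W,\qquad G'=\chi\big(\partial^\beta G-[\partial^\beta,\mathcal B]W\big).
$$
Leibniz' rule gives $t_{j+1}\le C\big(1+\sum_{i=0}^j3^it_{j-i}\big)$. Since $t_0\le1$, induction yields $t_j\le K^j$ with $K=\max\{6,3C\}$.

**Step 2: normal derivatives.** We show by induction on $\alpha_3$ that
$$\|\partial^\alpha W\|_{B^+_{1/2}}\le(K\Lambda)^{|\alpha|}K_1^{\alpha_3}\qquad(|\alpha|\le\ell).$$
Step 1 covers $\alpha_3=0$. Otherwise apply $\partial^{\alpha-e_3}$ to the first block of (3.1). Leibniz' rule and the induction hypothesis give the bound
$$
\Lambda^{|\alpha|}+C(K\Lambda)^{|\alpha|}K_1^{\alpha_3-1}\sum_{i\ge0}(3/K)^i .
$$
This closes the induction for large $K_1$. ∎

## 5 The sharp analytic estimate

Fix $z\in Z$ and put $\Sigma_m=\Sigma(x_0,z)\cup\{|\eta|\le m\}$. For $O\subset\mathbb R^2$ define
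$$
h(O)=\sup\{|(\eta,\tau)|:\ \eta\in O,\ \tau\in\{0\}\cup\operatorname{spec}T(\eta,z),\ \operatorname{Im}\tau\ge0\}.
$$
In the interior model, $h(O)=\sup_O|\eta|$. Some wave vector lies over each $\eta\in\Sigma$, so Section 3.2 gives $h(\Sigma_m)\le\kappa_*(m)$. By continuity of eigenvalues, $h(O)\to h(\Sigma_m)$ as a neighbourhood $O$ shrinks to $\Sigma_m$.

**Proposition 5.1.** *Let $\kappa>h(\Sigma_m)$. There is $\delta>0$, and for every $M$ there are $C,L,\sigma>0$, such that the following holds. Assume (H$_\delta$), $\lambda:=|k|\ge1$ and $|k/\lambda-z|\le\delta$. Let $W\in L^2(B_1^+)$ solve (3.1), where for all $n$*
$$
\|\nabla^nF\|_{B_1^+}\le\omega_F\lambda(m\lambda+Mn)^n,\qquad\|\nabla^nG\|_{B_1^+}\le\omega_G(m\lambda+Mn)^n .
$$
*Then, for all $\ell$,*
$$
\|\nabla^\ell W\|_{B^+_{1/16}}\le C\big(\|W\|_{B_1^+}+\omega_F+e^{-\sigma\lambda}\omega_G\big)(\kappa\lambda+L\ell)^\ell .
$$

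Write $D=-i\lambda^{-1}\nabla=(D',D_3)$ and $\mathcal L^0=i\sum_{j=1}^3A_j^0D_j+zA_0^0$. Fix $\kappa'$ with $h(\Sigma_m)<\kappa'<\kappa$, and set
$$
[v]_N=\sum_{n=0}^N\kappa'^{-n}\|D^nv\|_{\mathbb R^3_+}.
$$
The next lemma uses no boundary condition. Its point is that the constant does not depend on $N$.

**Lemma 5.2.** *Let $O$ be bounded with $h(\overline O)<\kappa'$. There are $C,N_0$ such that, for all $\lambda$, all $N\ge N_0$ and all $v\in H^N(\mathbb R^3_+)$,*
$$
[1_O(D')v]_N\le C\big(\|v\|+[\mathcal L^0v]_{N-1}\big).
$$

*Proof.* In the interior model this follows at once from Plancherel's theorem. Otherwise we may scale to $\lambda=1$ and assume $v=1_O(D')v$. Choose $\kappa''$ with $h(\overline O)<\kappa''<\kappa'$.

Fix $\eta_0\in\overline O$. For $\eta$ near $\eta_0$, let $P$ be the Riesz projection of $T=T(\eta,z)$ for the eigenvalues close to those of $T(\eta_0,z)$ in the closed upper half-plane. The contour integral for $T^jP$ gives
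$$|T^jP|\le Cs^j\quad\text{for all }j,\qquad\text{where }|\eta|^2+s^2\le\kappa''^2 .$$
Let $\hat v=\hat v(\eta,\cdot)$ be the tangential Fourier transform and $\phi=(D_3-T)\hat v$. The remaining eigenvalues have negative imaginary part, so
$$
(1-P)\hat v(t)=-i\int_t^\infty e^{i(t-t')T}(1-P)\phi(t')\,dt',\qquad\|(1-P)\hat v\|\le C\|\phi\| .
$$
Since $D_3^j\hat v=T^j\hat v+\sum_{i<j}T^{j-1-i}D_3^i\phi$, we obtain $\|D_3^j\hat v\|\le Cs^j\|\hat v\|+C_j\|\phi\|_{H^{j-1}}$ for $j\geq1$.

Now use $\sum_j\binom pj|\eta|^{2(p-j)}s^{2j}\le\kappa''^{2p}$ and a finite cover of $\overline O$. For every $p$,
$$
\|D^pv\|\le C\kappa''^p\|v\|+C_p\sum_{i<p}\|D^i\mathcal L^0v\|, \tag{5.1}
$$
with $C$ independent of $p$. Fix $p=N_0$ such that $C\kappa''^p\le\kappa'^p/2$. Apply (5.1) to the tensors $D^nv$ with $n\le N-p$, multiply by $\kappa'^{-n-p}$, and sum. The terms of $[v]_N$ of order below $N_0$ are bounded directly by (5.1). This gives
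$$[v]_N\le\tfrac12[v]_N+C(\|v\|+[\mathcal L^0v]_{N-1}).\qquad∎$$

*Proof of Proposition 5.1.* By Lemma 3.4, $W$ is smooth. Put $\omega=\|W\|_{B_1^+}+\omega_F+\omega_G$. Lemma 4.1 gives
$$
\|\nabla^\ell W\|_{B^+_{1/2}}\le\omega\,(C(\lambda+\ell))^\ell\qquad\text{for all }\ell. \tag{5.2}
$$
This proves the claim for bounded $\lambda$. It also proves it for $\ell\ge c\lambda$ with any fixed $c>0$, because then $1\le e^\ell e^{-c\lambda}$. It remains to treat large $\lambda$ and $\ell\le c\lambda$.

Let $O_1,O_2$ be the open $\theta$- and $2\theta$-neighbourhoods of $\Sigma_m$, with $\theta$ so small that $h(\overline{O_2})<\kappa'$. Put $\rho=m+\theta<\kappa'$.

Choose a positive polynomial $Q$ with positive definite leading part such that
$$Q\le1\ \text{ on }\overline{O_1},\qquad Q\ge2\ \text{ outside }O_2 .$$
To construct it, let $\overline{O_2}\subset\{|\eta|<R\}$. Take a continuous function with values in $[1/2,3]$ that equals $1/2$ on $O_1$ and $3$ outside $O_2$. Approximate it within $1/4$ on $\{|\eta|\le2R\}$ by a polynomial, and add a high even power of $|\eta|/R$.

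We have $|\partial^\beta Q|\le C_Q^{|\beta|}Q$ and $|\eta||\nabla Q|\le pQ$ for some $C_Q$ and some integer $p$. Since $Q\le1$ for $|\eta|\le\rho$, it follows that
$$
|\partial^\beta(Q^N)|\le(C_QN)^{|\beta|}Q^N,\qquad Q(\eta)\le\max\{1,|\eta|/\rho\}^p. \tag{5.3}
$$
These choices precede that of $\delta$. In each factor $C\delta$ below, $C$ is independent of $\delta$ and $M$. The small constants $c$ are chosen last.

**Step 1: localization.** By [4, Theorem 1.4.2] there is a cutoff $\chi\in C_c^\infty(B_{1/2})$, depending on $\lambda$ and equal to one on $B_{1/4}$, with
$$|D^n\chi|\le C^n\qquad(n\le\lambda). \tag{5.4}$$
For $y\in B_{1/8}$ put
$$
\gamma(x)=(\delta\lambda)^{3/4}e^{-\delta\lambda|x-y|^2},\qquad V=\chi\gamma W .
$$
For $x\in B_{1/2}$ and complex $|w|\le1$ we have $|\gamma^{\pm1}(x+w)|\le\gamma^{\pm1}(x)e^{3\delta\lambda|w|}$. By Lemma 3.1(a),
$$
|D^n\gamma^{\pm1}|\le(C\delta)^n\gamma^{\pm1}\quad\text{on }B_{1/2}\qquad(n\le\delta\lambda). \tag{5.5}
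$$

Call $v$ *negligible* if, for some $C,c>0$ independent of $\lambda$ and $y$,
$$\|D^nv\|\le C^{n+1}e^{-c\lambda}\omega\qquad(n\le c\lambda).$$
After decreasing $c$, the factor $C^{n+1}$ may be replaced by $C\rho^n$. Since $\gamma\le\lambda e^{-\delta\lambda/64}$ on the support of $\nabla\chi$, estimates (5.2), (5.4) and (5.5) show that terms containing $\nabla\chi$ are negligible. Consequently
$$
\mathcal L^0V=\mathcal RV+\tilde F,\qquad\mathcal B^0V=(\mathcal B^0-\mathcal B)V+\tilde G\quad\text{on }x_3=0. \tag{5.6}
$$
Here $\tilde G=\chi\gamma G$, and $\tilde F-\lambda^{-1}\chi\gamma F$ is negligible. The operator $\mathcal R=b_0+\sum_jb_jD_j$ has coefficients with
$$|\partial^\alpha b|\le C\delta\,\alpha!\quad\text{on }B_1^+, \tag{5.7}$$
and $\mathcal B^0-\mathcal B$ satisfies the same bound.

Take $\delta,c$ so small that $C\delta+Mc\le\theta$. For $n\le c\lambda$, the function
$$F_n=\lambda^{-1}\sum_j\binom nj(C\delta)^j|D^{n-j}F|$$
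then satisfies $\|F_n\|_{B_1^+}\le\rho^n\omega_F$. By (5.5),
$$
\|D^n\tilde F\|\le\|\gamma F_n\|_{B_1^+}+C\rho^ne^{-c\lambda}\omega. \tag{5.8}
$$
The same argument applies to $\tilde G$. In particular,
$$
\|D^n\tilde F\|+\|D^n\tilde G\|\le C\lambda\rho^n\omega\qquad(n\le c\lambda). \tag{5.9}
$$

**Step 2: confinement of the tangential frequencies.** Write $Q^N$ for $Q(D')^N$, where $N=\lfloor c'\lambda\rfloor$ and $c'$ is small. By (5.3), (5.9) and Plancherel's theorem,
$$
\|Q^N\tilde F\|+[Q^N\tilde G]_1\le C\lambda\omega .
$$
Let $b$ satisfy (5.7) and let $v$ be supported in $\overline{B^+_{1/2}}$. Leibniz' formula reads
$$Q^N(bv)=\sum_\beta\frac1{\beta!}(D'^\beta b)\,(\partial^\beta Q^N)(D')v .$$
If $C_Qc'\le1/2$, then (5.3) gives
$$
\|Q^N(bv)\|\le C\delta\sum_\beta(C_QN/\lambda)^{|\beta|}\|Q^Nv\|\le C\delta\|Q^Nv\| .
$$
By the product rule, the same holds in the norm $[\cdot]_1$.

The operator $Q^N$ commutes with $\mathcal L^0$ and $\mathcal B^0$. Apply (3.3), rescaled by $\lambda$, to $Q^NV$ with $O=O_1$. Since $Q\le1$ on $O_1$,
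$$
[Q^NV]_1\le C\delta[Q^NV]_1+C\lambda\omega+C\|V\| .
$$
For small $\delta$ we conclude that $\|Q^NV\|\le C\lambda\omega$. With $\Pi=1_{O_2}(D')$, it follows that
$$\|(1-\Pi)V\|\le C\lambda2^{-N}\omega .$$
Also $\|D^{2n}(1-\Pi)V\|\le\|D^{2n}V\|\le C^{n+1}\lambda\omega$ for $n\le c\lambda$, by (5.2). Lemma 3.2 now shows that $(1-\Pi)V$ is negligible.

**Step 3: all derivatives.** Let $N=\lfloor c''\lambda\rfloor$ with a still smaller $c''$. For $b$ as in (5.7) we have $\binom nj|D^jb|\le C\delta(Cn/\lambda)^j$. Summing a geometric series gives $[\mathcal RV]_{N-1}\le C\delta[V]_N$. Lemma 5.2, (5.6) and Step 2 yield
$$
[V]_N\le C\delta[V]_N+C\big(\|V\|+[\tilde F]_{N-1}+e^{-c\lambda}\omega\big).
$$
We absorb the first term and take the $L^2$-norm in $y\in B_{1/8}$. Since $\int\gamma^2\,dy\le C$ and $\rho<\kappa'$, (5.8) gives
$$
\big\|[V]_N\big\|_{L^2_y}\le C\big(\|W\|_{B_1^+}+\omega_F+e^{-c\lambda}\omega_G\big).
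$$
For $x\in B^+_{1/16}$ and large $\lambda$ we have $\int_{B_{1/8}}\gamma^2\,dy\ge c$ and $W=\gamma^{-1}V$. By (5.5),
$$
\gamma|D^\ell W|\le\sum_j\binom\ell j(C\delta)^j|D^{\ell-j}V| .
$$
Integration in $x$ and $y$ gives $\|D^\ell W\|_{B^+_{1/16}}\le C(\kappa'+C\delta)^\ell\big\|[V]_N\big\|_{L^2_y}$ for $\ell\le N$. It suffices that $\delta$ also satisfies $\kappa'+C\delta\le\kappa$. ∎

## 6 Proof of Theorem 2.4

For each base point $x_0$ of a boundary, interface or interior model and each $z\in Z$, choose $m_1>m$ and $\tilde\kappa$ with
$$h(\Sigma_{m_1})<\tilde\kappa<\kappa .$$
Take $\delta$ from Proposition 5.1 for $m_1,\tilde\kappa$. Restrict the flattening to a neighbourhood on which $|\Upsilon'|<m_1/m$ and $|\Upsilon'^{-1}|<\kappa/\tilde\kappa$, and on which all small half-balls satisfy (H$_\delta$) after rescaling. By compactness, finitely many pairs $(x_0,z)$ serve all centres and all directions $k/|k|\in Z$.

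Cover $\Omega_{r/2}$ by a bounded number of such patches, first along $S$ and then by interior balls. We can arrange that the patches lie in $\Omega_r$, that their radii $s$ are comparable to $r$, and that they still cover when shrunk by the factor $1/16$. On each patch the rescaled wavenumber has modulus $\lambda=s|k|$. We suppress the volume factor $s^{3/2}$, which is common to all norms.

Let $|k|r\ge1$. Extend $q$ by its defining formula in flattened coordinates, using $f$ and the extension of $g$. Lemma 3.1(b) shows that the hypotheses on $F,G$ in Proposition 5.1 hold with $m_1$, a fixed $M'$, and
$$
\omega_F\le C|k|^{-2}\omega_f,\qquad\omega_G\le C\big(|k|^{-2}\omega_f+|k|^{-1}\omega_g\big).
$$
Here the derivatives in $\operatorname{div}f$ and $\operatorname{div}_\Gamma g$ cost a factor $C(|k|+1/r)\le2C|k|$. If $\lambda\ge1$, we apply the proposition. If $\lambda<1$, then $|k|r$ is bounded, and we apply Lemma 4.1 with $\Lambda=C\ell$.

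Let $|k|r<1$. The rescaled data consist of $sk^{-1}f$, $sk^{-2}\operatorname{div}f$, $k^{-1}g$ and $k^{-2}q$. Lemma 4.1 applies with $\Lambda=C\ell$ and $\omega=C(\|U\|_{\Omega_r}+\mathcal D)$.

In each case we undo the scaling, undo the flattening by Lemma 3.1(b), and sum over the patches. This gives (2.2). ∎

## 7 Proof of Theorem 2.5

Sufficiency follows from Theorem 2.4. For necessity we approximate solutions of frozen problems by exact local solutions. Write $w^\perp=(-w_2,w_1)$. In flattened coordinates, the homogeneous boundary condition is $H_T^\perp=\zeta E_T$.

### 7.1 Exact local solutions

Suppose $\varepsilon_{33}\mu_{33}\ne0$ at the origin. Let $x_j\to0$, $r_j\to0$ and $0\ne z_j\to z\in\mathbb C$. Put $k_j=z_j/r_j$ and $X=(x-x_j)/r_j$. By *Cauchy data* we mean the values of $E_T$, $H_T$, $d=(\varepsilon E)_3$ and $b=(\mu H)_3$ on $X_3=0$.

**Lemma 7.1.** *Let a sequence of holomorphic Cauchy data converge locally uniformly on $\mathbb C^2$ and satisfy*
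$$
\operatorname{div}_XE_T^\perp=-iz_jb,\qquad\operatorname{div}_XH_T^\perp=iz_jd. \tag{7.1}
$$
*On any fixed ball in the variable $X$ and for large $j$, these data belong to solutions of the homogeneous Maxwell equations at wavenumber $k_j$. The solutions converge, with all derivatives, to the solution of the frozen equations at wavenumber $z$ with the limiting data.*

*Proof.* Solve the first block of (3.1) by the linear Cauchy–Kovalevskaya theorem. Its rescaled coefficients converge to constants, locally uniformly on $\mathbb C^3$. Starting from a polydisc of radius $2R$, the $n$-th Picard increment is at most $C_R\big(C(1+n/R)|X_3|\big)^n/n!$ on the polydisc of radius $R$. Hence the solutions exist and converge for $|X_3|<cR$, where $R$ is arbitrary.

The field $\operatorname{curl}_XE-iz_j\mu H$ has no tangential component and is divergence free. Its normal component vanishes on $X_3=0$ by (7.1), hence everywhere. The other curl equation follows in the same way. ∎

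Assume (2.3). Every limit $U$ of exact solutions with $z_j\to0$ then satisfies
$$\|\nabla U\|_{B_{1/2}}\le C\|U\|_{B_1},$$
with half-balls at $\Gamma$ and with one fixed $C$. Let $U\neq0$ be a static wave with tangential frequency $\eta\ne0$, either of constant modulus or decaying in the normal direction. Its dilates $U(RX)$ violate this inequality as $R\to\infty$.

It therefore suffices to obtain such a wave as a limit whenever admissibility fails. Each construction below applies equally to the dilates.

### 7.2 Necessity of (A1) and (A2)

A static wave has Cauchy data $(\alpha\eta,\beta\eta,d_0,b_0)e^{i\eta\cdot X'}$. These are the limit, as $z_j\to0$, of
$$
\Big(\alpha\eta+z_jb_0\frac{\eta^\perp}{|\eta|^2},\ \ \beta\eta-z_jd_0\frac{\eta^\perp}{|\eta|^2},\ \ d_0,\ \ b_0\Big)e^{i\eta\cdot X'}, \tag{7.2}
$$
which satisfy (7.1).

Suppose $\xi\cdot\varepsilon(x_0)\xi=0$ for a real $\xi\ne0$. Invertible $3\times3$ matrices are not skew-symmetric. So we can choose $e_3$, not parallel to $\xi$, with $\varepsilon_{33}\mu_{33}\ne0$ at $x_0$. Take $x_j\to x_0$ inside the subdomain and $r_j=o(\operatorname{dist}(x_j,S))$. By (7.2), the wave $E=\xi e^{i\xi\cdot X}$, $H=0$ is a limit of exact solutions, a contradiction. The same argument applies to $\mu$. This proves (A1).

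If (A2) fails at a point, there is a nonzero wave (3.5) with the same Cauchy data on both sides. Use (7.2) on both sides, with $x_j=0$. The exact solutions satisfy the transmission conditions, which is again a contradiction.

### 7.3 Necessity of (A3)

Suppose $\eta\cdot\zeta(0)\eta=0$ for some real $\eta\ne0$. Then $\zeta(0)\eta=\beta\eta^\perp$ for some $\beta$. Consider the wave (3.5) with this $\beta$ and $\alpha=1$, so that $d_0=d_\varepsilon$ and $b_0=\beta d_\mu$.

For boundary points $x_j\to0$ and real $\eta_j\to\eta$, put $v_j=\eta_j+z_jb_0\eta_j^\perp/|\eta_j|^2$ and prescribe
$$
E_T=v_je^{i\eta_j\cdot X'},\qquad H_T^\perp=\zeta E_T,\qquad b=b_0e^{i\eta_j\cdot X'} .
$$
The boundary condition holds exactly. The constraints (7.1) hold if we set
$$
d=\Big(\frac{\eta_j\cdot\zeta\eta_j}{z_j}+\frac{\operatorname{div}_x(\zeta v_j)}{ik_j}+b_0\frac{\eta_j\cdot\zeta\eta_j^\perp}{|\eta_j|^2}\Big)e^{i\eta_j\cdot X'},
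$$
with $\zeta$ evaluated at $x_j+r_jX'$. We thus reach a contradiction if we can arrange $z_j\to0$ and, locally uniformly,
$$
\frac{\eta_j\cdot\zeta\eta_j}{z_j}+\frac{\operatorname{div}_x(\zeta v_j)}{ik_j}\longrightarrow s:=d_0-b_0\frac{\eta\cdot\zeta(0)\eta^\perp}{|\eta|^2}. \tag{7.3}
$$

Suppose the symmetric part of $\zeta$ does not vanish identically on this component of $\Gamma$. By analyticity we can choose $x_j,\eta_j$ with $0\ne p_j:=\eta_j\cdot\zeta(x_j)\eta_j\to0$. Take $z_j=p_j/s$ if $s\ne0$, and $z_j=|p_j|^{1/2}$ if $s=0$. With $r_j=|z_j|^2$ we have $|k_j|\to\infty$, and (7.3) holds.

Hence, if (a) fails on a component, then $\zeta w=a(x)\,\mathbf n\times w=-a(x)w^\perp$ on all of it. The construction now applies at every point and for every $\eta$. It gives $\beta=-a$ and $s=d_\varepsilon+a^2d_\mu$. With $x_j=0$, $\eta_j=\eta$ and $k_j$ bounded away from zero, (7.3) reduces to
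$$
-\frac{\nabla a(0)\cdot\eta^\perp}{ik_j}\longrightarrow s .
$$
If $s=0$, this is achieved with $k_j\to\infty$. If $s\ne0$ and $\nabla a(0)\cdot\eta^\perp\ne0$, it is achieved with a constant $k_j\in\mathbb C\setminus\{0\}$. In both cases choose $r_j$ so that $k_jr_j\to0$. Therefore $s\ne0$ and $\nabla a=0$ everywhere, which is (b). ∎

## 8 Proof of Theorem 2.6 and an example

Let $P=\operatorname{curl}\mu^{-1}\operatorname{curl}-k^2\varepsilon$. In parts 1 and 3 we take $r=r_0$ and $k=z\lambda$, with $z\in Z$ and $\lambda\to\infty$.

For a subdomain $\mathcal G$, let $\varrho$ solve $-\Delta\varrho=1$ in $\mathcal G$ with $\varrho=0$ on $\partial\mathcal G$. This function is analytic on $\overline{\mathcal G}$ [11] and positive in $\mathcal G$. By Hopf's lemma, $\nabla\varrho\ne0$ on $\partial\mathcal G$. For smooth $v$, the field $u=\varrho^2v$, extended by zero, solves (1.1) with $g=0$ and $f=Pu$.

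### 8.1 Proof of part 1

If $\kappa<m$, take $u=\varrho^2e^{i\lambda\xi\cdot x}e_1$ with real $\xi$ and $\kappa<|\xi|<m$. By Lemma 3.1(a), $\|U\|+\lambda^{-2}\omega_f\le C$ for large $M$. Letting $\lambda\to\infty$ in (2.2) gives $|\xi|^\ell\le C\kappa^\ell$ for all $\ell$, which is false.

Now let $\kappa\ge m$. For some $z\in Z$ and some side of a point of $S$, there is a wave vector $\xi=(\eta,\tau)$ with $\operatorname{Im}\tau>0$, $|\xi|>\kappa$ and $|\eta|\le m$. By continuity of eigenvalues we may assume $|\eta|<m$. Flatten so that this side, which belongs to a subdomain $\mathcal G$, is $x_3>0$. Let $(E_0,H_0)$ be an amplitude for $\xi$, and note that $E_0\ne0$. We use the word *negligible* as in Section 5, with $\omega=1$.

**Step 1: an evanescent wave with negligible residual.** We use a truncated iteration, as in analytic WKB constructions [14]. Eliminate $E_3,H_3$ by the normal components of the curl equations, and write
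$$(E_T,H_T)=e^{i\lambda\varphi}a,\qquad\varphi=\eta\cdot x'+i\,x'\cdot x' .$$
The four remaining equations become
$$
(D_3-T_0)a=\mathcal Ra,\qquad\mathcal R=\sum_{|\beta|\le2}b_\beta D'^\beta .
$$
Here $T_0$ is constant, the $b_\beta$ are holomorphic and uniformly bounded near $0$, and $b_0=O(|x|+\lambda^{-1})$. The function $a_0=(E_{0,T},H_{0,T})e^{i\lambda\tau x_3}$ solves $(D_3-T_0)a_0=0$.

Choose $s\in(0,\operatorname{Im}\tau)$ that is not the imaginary part of an eigenvalue of $T_0$, and put $K=|T_0|+1$. For small $\rho$ and holomorphic functions of $x_3$, define
$$
|a|_*=\sup\{e^{s\lambda t-K\lambda|t'|}|a(t+t')|:\ 0\le t\le\rho,\ t'\in\mathbb C,\ |t'|<\rho\}.
$$
The operator $D_3-T_0$ has a right inverse $\mathcal S$ that is bounded in this norm, uniformly in $\lambda$ and $\rho$. To define it, integrate from $x_3=0$ on the spectral subspace with imaginary parts above $s$, and from $x_3=\rho$ on the complementary one. This gives the bound for $t'=0$. Duhamel's formula on the segment from $t$ to $t+t'$ gives it in general.

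Set $a_{j+1}=\mathcal S\mathcal Ra_j$ and $N=\lfloor c\lambda\rfloor$. Take the supremum of $|a_j|_*$ over a polydisc in $x'$ whose radius decreases from $2\rho$ to $\rho$ in $N+1$ equal steps. By Cauchy's estimate, each step multiplies this supremum by at most
$$C\big(\rho+\lambda^{-1}+(N+1)/(\rho\lambda)\big)\le\tfrac12,$$
if first $\rho$ and then $c$ are small. Hence $a=\sum_{j\le N}a_j$ is bounded in this norm, and its residual $-\mathcal Ra_N$ is $O(2^{-N})$. By Cauchy's estimate, the resulting field $E$ has negligible $PE$ on a fixed small half-ball.

For fixed complex $x'$ with $|x'|<\rho/2$, the identity $a-a_0=\mathcal S\mathcal R(a-a_N)$ gives
$$|a-a_0|_*\le\tfrac12|a-a_0|_*+C|b_0a_0|_*+C\lambda^{-1}.$$
Thus $|a-a_0|_*\le C(|x'|+\lambda^{-1})$. In the variables $X=(\sqrt\lambda\,x',\lambda x_3)$ it follows that
$$
e^{-i\lambda\varphi}E\longrightarrow E_0e^{i\tau X_3}\quad\text{locally uniformly on }\mathbb C^3. \tag{8.1}
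$$

**Step 2: removal of the Cauchy data.** For small $\theta>0$ put
$$
E^\flat=e^{i\lambda\varphi-\theta\lambda x_3}\big(p_0(x')+\lambda x_3p_1(x')\big).
$$
Choose the uniformly bounded holomorphic vectors $p_0,p_1$ so that $E-E^\flat$ vanishes to second order on $x_3=0$. For $x$ in the small half-ball and small complex $w$,
$$
|E^\flat(x+w)|+\lambda^{-2}|PE^\flat(x+w)|\le Ce^{-\lambda|x'|^2-\theta\lambda x_3/2}\,e^{(|\eta|+2\theta+3\rho)\lambda|w|}.
$$
The first exponential has $L^2$-norm $O(\lambda^{-1})$. Take $\theta,\rho$ small and return to the original coordinates. Since $|\eta|<m$, Lemma 3.1 gives, on this patch and for large $M$,
$$
\|\nabla^nE^\flat\|+\lambda^{-2}\|\nabla^nPE^\flat\|\le C\lambda^{-1}(m\lambda+Mn/r_0)^n. \tag{8.2}
$$

**Step 3: a global solution.** The field $v=\varrho^{-2}(E-E^\flat)$ is holomorphic and bounded by $e^{C\lambda}$ on a fixed complex neighbourhood of the base point. Let $\chi$ be a cutoff with small support that equals one near this point and satisfies (5.4). Then $\|D^n(\chi v)\|_{\mathbb R^3}\le e^{C\lambda}$ for $n\le\lambda$.

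Let $v^\sharp$ be obtained from $\chi v$ by discarding all frequencies of modulus above $K'\lambda$. By Plancherel's theorem,
$$\|D^n(v^\sharp-\chi v)\|\le K'^{\,n-\lfloor\lambda\rfloor}e^{C\lambda}\qquad(n\le\lambda).$$
So $v^\sharp-\chi v$ is negligible for large $K'$. Put $u=\varrho^2v^\sharp$ in $\mathcal G$ and $u=0$ elsewhere.

In $\mathcal G$, both $E$ and $E^\flat$ are negligible on the support of $\nabla\chi$. Therefore $u-\chi(E-E^\flat)$ and $f+\chi PE^\flat$ are negligible. With (8.2) this gives $\|U\|\le C\lambda^{-1}$ and
$$\|\nabla^nf\|\le C\lambda(m\lambda+Mn/r_0)^n\qquad(n\le c\lambda).$$
For $n>c\lambda$, the frequency bound on $v^\sharp$ gives $\|\nabla^nf\|\le e^{C\lambda}(C(\lambda+n))^n\le(Mn/r_0)^n$ if $M$ is large. Hence
$$\|U\|+\lambda^{-2}\omega_f\le C\lambda^{-1}.$$

On the other hand, (8.1), (8.2) and $\Upsilon'(0)=I$ show that, for every fixed $\ell$,
$$
\liminf_{\lambda\to\infty}\lambda^{1-\ell}\|\nabla^\ell u\|\ge c|\xi|^\ell-Cm^\ell,
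$$
with $c,C$ independent of $\ell$. Estimate (2.2) would bound the left side by $C\kappa^\ell$. This is impossible because $|\xi|>\kappa\ge m$. ∎

### 8.2 Proof of parts 2 and 3

*Part 2.* Let $\xi$ be a wave vector in the definition of $\kappa_0$. We first find a frozen solution $U$ of at most linear growth that is a nonzero plane wave with wave vector $\xi$ on the relevant side.

If $\xi$ is real, we use an interior plane wave. Otherwise recall that in a scalar medium all components solve $v''+\tau^2v=0$, where $\tau^2=z^2\varepsilon\mu-|\eta|^2$. There are two cases.

- If $\eta$ carries a surface wave, that wave is a single exponential on each side. It is nonzero on each side, by uniqueness for the Cauchy problem.
- If the opposite side has a real wave vector over $\eta$, continue the plane wave to that side by its Cauchy data. All solutions with tangential frequency $\eta$ grow at most linearly there.

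By Lemma 7.1 with $z_j=z$, the field $U$ is a limit of exact solutions. In the interior and on $\mathcal I$ we keep its Cauchy data. On $\Gamma$ we keep $E_T$ and $b$, set $H_T^\perp=\zeta E_T$, and define $d$ by (7.1). So (2.2) implies
$$
\|\nabla^\ell U\|_{B_{R/2}}\le C(\kappa+L\ell/R)^\ell\|U\|_{B_R}\qquad\text{for all }R,\ell .
$$
Taking $R=2\ell^2$ and $\ell$-th roots gives $|\xi|\le\kappa$. Hence $\kappa\ge\kappa_0$.

*Part 3.* Fix $\theta>0$ with $2\theta\max|\nabla\varrho|<m$. Take $u=\phi(\lambda\varrho)e_1$ in $\mathcal G$, where $\phi(t)=t^2p(t)e^{-\theta t}$ and $p$ is a polynomial. Lemma 3.1(a) gives $\omega_f\le C_\phi\lambda^{3/2}$ for a large $M$ independent of $p$. By the coarea formula,
$$
\lambda^{1/2-j}\|\nabla^ju\|\longrightarrow c_j\|\phi^{(j)}\|_{(0,\infty)},\qquad c_j^2=\int_{\partial\mathcal G}|\nabla\varrho|^{2j-1}.
$$
With a weight $o(\lambda^{-2})$, the case $\ell=2$ of (2.2) would give $\|\phi''\|\le C(\|\phi\|+\|\phi'\|)$ for all $p$.

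These $\phi$ are dense in $H_0^2(0,\infty)$. Indeed, the isomorphism $(\partial_t+\theta)^2:H_0^2\to L^2$ maps them onto all polynomial multiples of $e^{-\theta t}$. The inequality would therefore hold on all of $H_0^2(0,\infty)$, where it is false. ∎

### 8.3 An inadmissible medium with an estimate at a fixed scale

This example uses a degenerate contrast of the kind studied in [12]. Identify a toroidal shell with $\mathbb T^2\times(-1,1)$ by an analytic diffeomorphism, transforming the equations covariantly. On the latter set take
$$
\varepsilon=\operatorname{sgn}(x_3)e^{x_3},\qquad\mu=\operatorname{sgn}(x_3)e^{-x_3},\qquad\zeta=1 .
$$
Condition (A2) fails on the whole interface. Nevertheless, *for all $m,M$, estimate (2.2) holds with some $\kappa$ for $r=r_0$ and $|k|r_0\ge1$.*

Expand in Fourier modes $e^{i\eta\cdot x'}$, and let $|\eta|\ge K|k|$ with $K$ large. The components of $E$ and $H$ along $\eta^\perp$ determine the mode. They solve decoupled problems of the form
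$$
v''\pm v'-(|\eta|^2-k^2)v=\text{data}.
$$
At the interface, $v(0+)-v(0-)$ and $v'(0+)+v'(0-)$ are prescribed. At $x_3=\pm1$, an expression $v'+O(|k|)v$ is prescribed.

Subtract a particular solution on each side, and use the four exponentials that decay away from the ends of the two intervals. Up to exponentially small entries, the resulting linear system is block diagonal. The two outer blocks have size comparable to $|\eta|$. The determinant of the interface block is the sum of the two characteristic roots, namely $\mp1$. Hence
$$
\|U_\eta\|\le C|\eta|^C\big(\|f_\eta\|_{H^1}+|g_\eta|\big)\le Ce^{-c|\eta|}(\omega_f+\omega_g).
$$
Estimating the modes $|\eta|<K|k|$ by $\|U\|$, we obtain
$$
\|\nabla'^{\,\ell}U\|\le C\big(\|U\|+e^{-c|k|}(\omega_f+\omega_g)\big)\big(C(|k|+\ell)\big)^\ell .
$$
Step 2 of the proof of Lemma 4.1 uses no boundary or transmission condition. Applied locally, it supplies the normal derivatives and proves the claim.

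## Appendix A. Postponed proofs

*Proof of Lemma 3.1.* (a) For a unit vector $w\in\mathbb C^3$, apply Cauchy's estimate on the complex line with direction $w$, with radius $s=n/(\Lambda+n/s_0)$. This gives
$$
\|(w\cdot\nabla)^nv\|_A\le n!\,(e/n)^n\,\omega\,(\Lambda+n/s_0)^n .
$$
Monomials are orthogonal on the unit sphere of $\mathbb C^3$, and $|w^\alpha|^2$ has mean $2\alpha!/(|\alpha|+2)!$. So the mean of $|(w\cdot\nabla)^nv|^2$ is $\binom{n+2}2^{-1}|\nabla^nv|^2$. Stirling's formula concludes the proof.

(b) For $\theta>0$ we have
$$(\Lambda+Mn)^n\le((1+\theta)\Lambda)^n+((1+1/\theta)Mn)^n .$$
Summing the Taylor series shows that $v$ satisfies the hypothesis of (a) on $\psi(A)$, with $C\omega$, $(1+\theta)\Lambda$ and $s_0=c_\theta/M$.

There is $K_0<K$ such that $|\psi(x+w)-\psi(x)|\le K_0|w|$ for small complex $w$. Hence $\tilde v$ satisfies that hypothesis on $A$, with $C\omega$, $(1+\theta)K_0\Lambda$ and $s_0=c/(1+M)$. Choose $\theta$ with $(1+\theta)K_0<K$ and apply (a) for the orders $n$ and $n+1$. The strict inequality and an increase of $M'$ absorb all polynomial factors in $n$. ∎

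*Proof of Lemma 3.2.* Let $n\ge1$ and $w\in[0,1]^3$. Translation by $nw$ maps $\mathbb R^3_+$ into itself, so Taylor's formula gives
$$
\Big\|\sum_{|\alpha|<2n}\frac{(nw)^\alpha}{\alpha!}\partial^\alpha v\Big\|\le\|v\|+C^n\|\nabla^{2n}v\| .
$$
The coefficients of a polynomial of degree less than $2n$ are at most $C^n$ times its supremum on the unit cube, as a Chebyshev expansion shows. Since $\alpha!\le n^n$ for $|\alpha|=n$, we obtain $\|\nabla^nv\|\le C^n(\|v\|+\|\nabla^{2n}v\|)$. Apply this to the dilates of $v$ and optimize over the dilation. ∎
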